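\documentclass[english]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{How Sorting Twice helps\\ Unsplittable-Flow-Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The covering version of unsplittable flow on a path asks for a cheapest set of
intervals whose sizes add up to a prescribed demand on every edge. H\"ohn,
Mestre, and Wiese gave a quasi-polynomial time $(1+\epsilon)$-approximation
algorithm for sizes in a quasi-polynomial range. They deduced an
$(\eu+\epsilon)$-approximation for single-machine scheduling with job-dependent
cost functions. Their proof enumerates approximate demand profiles, covers each
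by rounding a linear program, and repairs the result on both sides. We give a
short proof of the same theorem in which one selection rule replaces all three
steps: sort the intervals by their left ends, cut the list into a few blocks,
and take from each block the intervals that reach furthest to the right. For
polynomially bounded sizes, the bound on the running time also drops from
$n^{O_\epsilon(\log^3 n)}$ to $n^{O_\epsilon(\log^2 n)}$.
\end{abstract}

\section{Introduction}

Many scheduling objectives charge each job an amount that grows with its
completion time. The General Scheduling Problem (GSP) of Bansal and
Pruhs~\cite{BP} allows every job $j$ its own non-decreasing cost function $f_j$
and asks for a single-machine schedule minimizing $\sum_j f_j(C_j)$, where $C_j$
is the completion time of $j$. If all jobs are released at time $0$, then at each
moment the unfinished jobs must account for all the remaining work. This turns
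scheduling into a covering problem on the time axis.

The covering version of Unsplittable Flow on a Path (UFP-cover) captures such
problems. An instance has a path with edge set $E$ and demands $u_e$, and a set
$T$ of $n$ tasks. Task $i$ uses the edges between a start vertex $s_i$ and an end
vertex $t_i$ to the right of $s_i$. It has a size $p_i>0$ and a cost $c_i\ge0$.
For $X\subseteq T$, let $p(X)$ and $c(X)$ be the total size and cost of $X$, and
let $p_e(X)$ be the total size of the tasks in $X$ that use $e$. We seek a set
$X$ of minimum cost with $p_e(X)\ge u_e$ for all $e\in E$. We write
$\Delta:=\max_i p_i/\min_i p_i$. The main theorem of H\"ohn, Mestre, and
Wiese~\cite{HMW} is that UFP-cover has a quasi-polynomial time approximation
scheme (QPTAS) when $\Delta\le 2^{(\log n)^{O(1)}}$.

\subsubsection{Our Contribution.}

We give a simpler, self-contained proof of this theorem. Like~\cite{HMW}, we
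decide on the tasks that use the middle edge and then recurse on both halves of
the path. The difficulty is to list few candidate sets of such tasks, one of
which is as useful as the optimal choice on every edge and hardly more expensive.

In~\cite{HMW}, the tasks are grouped by cost and by size. Unless the optimum
takes only a few tasks from a group, one guesses a step function below its demand
profile, writes a linear program for covering that function, and rounds an
extreme point. Further tasks are then added on the left and on the right to close
the gap to the true profile.

Our proof has no approximate profiles, no linear program, and no repair step. Our
candidates are made of initial segments of sorted lists
(Lemma~\ref{lem:blocks}). To the right of the middle edge, such a candidate is at
least as good as the optimum block by block. To the left, it can fall short in
only one block, and the first block, taken in full, makes up for this.

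The lemma does not mention costs and allows arbitrary sizes. Hence it suffices to
group the tasks by one parameter, their cost per unit of size. The exponent of
$n$ in our running time is $O(\epsilon^{-3}\log n\,\log(n\Delta/\epsilon))$,
whereas counting the groups and candidates in~\cite{HMW} gives
$O(\epsilon^{-4}\log n\,\log(n/\epsilon)\log(2\Delta))$. We also derive the
scheduling application of~\cite{HMW}, under the same assumption on the sizes as
there.

\subsubsection{Related Work.}

The recursion on the middle edge comes from the QPTAS of Bansal, Chakrabarti,
Epstein, and Schieber~\cite{BCES} for the packing version of the problem. So do
the grouping by density and the enumeration of the large tasks of a group.
Cutting a sorted list into blocks and letting one block pay for the rounding is
the linear grouping idea of Fernandez de la Vega and Lueker~\cite{FL}.
Compensating for a deficit with a few tasks that reach furthest is the idea
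behind the repair step of~\cite{HMW}, and our first block is a one-sided form of
it.

Two recent arguments are close to Lemma~\ref{lem:blocks}. For packing with time
windows, Armbruster, Grandoni, Husi\'c, Tinguely, and Wiese~\cite{AGHTW} apply
linear grouping first to the left and then to the right ends of tasks of equal
size and weight, and discard some of the tasks. In their quasi-polynomial time
$(2+\epsilon)$-approximation for GSP, Armbruster, Rohwedder, and Wiese~\cite{ARW}
guess how many objects the optimum takes from a group of nearly identical ones,
and select slightly more of them greedily along one order. What we add is a
selection rule that covers both sides of the middle edge without any loss, for
tasks of arbitrary sizes.

In polynomial time, UFP-cover has a $4$-approximation~\cite{BBFNS}. It has also
been studied under resource augmentation~\cite{CW} and in the fixed-parameter
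setting~\cite{CMW}. Building on~\cite{HMW}, Antoniadis et al.~\cite{AHMVW}
obtained a QPTAS for GSP with uniform release dates and quasi-polynomially
bounded input numbers. Our proofs do not rely on any of these results.

\section{Quasi-PTAS for UFP-Cover by Sorting}
\label{sec:qptas}

Let $\epsilon=1/q$ for an integer $q\ge2$, and assume that the instance is
feasible and that $n\ge 2$. Consecutive edges used by the same tasks can be
merged into one edge carrying their largest demand, so we assume $|E|\le 2n+1$.
A set of tasks $X$ \emph{dominates} a set $S$ if $p_e(X)\ge p_e(S)$ for every
edge $e$.

Once we have decided which tasks through the middle edge to select, the two
halves of the path form independent instances. Suppose that the optimum selects
$S$ there and that we select a set dominating $S$. Then the rest of the optimum
stays feasible for both halves. We therefore only need a small family of
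candidates that contains a cheap dominating set for every possible $S$.

\subsection{The Algorithm and its Analysis}

We first bound the range of the costs. Fix an optimal solution $\OPT$ and guess
the highest cost $c_{\max}$ of a task in it ($0$ if $\OPT=\emptyset$). That is,
we try all of the at most $n+1$ values and keep the best outcome. Delete the
tasks that cost more than $c_{\max}$. Select the tasks that cost at most
$\epsilon c_{\max}/n$, remove them from the instance, and lower the demands
accordingly. For the right guess, this costs at most $\epsilon\,c(\OPT)$, and the
remaining tasks of $\OPT$ cover the remaining demands. The \emph{densities}
$c_i/p_i$ of the remaining tasks are positive and within a factor
$n\Delta/\epsilon$ of each other. We partition these tasks into
\[
L=O\bigl(\epsilon^{-1}\log(n\Delta/\epsilon)\bigr)
\]
\emph{groups}, so that densities in the same group differ by a factor of at most
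$1+\epsilon$.

Next, consider any set $C$ of tasks that all use an edge $e_M$. Let $\F(C)$ be
the family of all sets that can be produced as follows, with ties in sorting
broken by task index.
\begin{enumerate}
\item Choose a threshold $\theta\ge0$ and a set $H\subseteq C$ of at most $q^2$
tasks of size greater than $\theta$.
\item List the tasks of $C$ of size at most $\theta$ by start vertex, leftmost
first. Cut the list into consecutive, possibly empty, \emph{blocks}
$B_0,\dots,B_q$.
\item Sort each block $B_j$ by end vertex, rightmost first, and choose an initial
segment $X_j$ of it. Output $X:=H\cup X_0\cup\dots\cup X_q$.
\end{enumerate}
The output is determined by $H$, the length of the list, the $q$ cut positions,
and the $q+1$ numbers $|X_j|$. Hence $\F(C)$ has $n^{O(q^2)}$ members, and we can
enumerate them with polynomial work for each choice.

\begin{lemma}
\label{lem:blocks}
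Every set $S\subseteq C$ is dominated by a set $X\in\F(C)$ with
$p(X)\le(1+3\epsilon)\,p(S)$.
\end{lemma}

\begin{proof}
Put $\theta:=\epsilon^2p(S)$ and $v:=\epsilon\,p(S)+\theta$. Let $H$ consist of
the tasks of $S$ of size greater than $\theta$. There are at most $q^2$ of them,
and all other tasks of $S$ appear in the list. We write $S_j:=S\cap B_j$.

Let $B_0$ be the shortest prefix of the list with $p(B_0\setminus S)\ge v$, or the
whole list if there is no such prefix. For $j=1,\dots,q-1$, end the block $B_j$ as
soon as $p(S_j)\ge\epsilon\,p(S)$ or the list is exhausted. The rest of the list
is $B_q$, so $p(S_q)\le\epsilon\,p(S)$. Take $X_0:=B_0$. For $j\ge1$, let $X_j$ be
the shortest initial segment of $B_j$ in Step~3 with $p(X_j)\ge p(S_j)$. Since
every listed task has size at most $\theta$, we have
$p(X_0)\le p(S_0)+v+\theta$ and
\begin{equation}
\label{eq:blocks}
p(S_j)\le v,\qquad p(S_j)\le p(X_j)\le p(S_j)+\theta\qquad(1\le j\le q).
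\end{equation}
Thus
$p(X)-p(S)\le v+(q+1)\theta=(2\epsilon+2\epsilon^2)\,p(S)\le3\epsilon\,p(S)$.

It remains to show that $p_e(X)\ge p_e(S)$ for each edge $e$. The set $H$
contributes equally to both sides, so we compare only the listed tasks.

\emph{Suppose that $e=e_M$ or $e$ lies to the right of $e_M$.} The tasks of $B_j$
that use $e$ form an initial segment in the order of Step~3, and so does $X_j$.
Hence $X_j$ contains all these tasks, or all tasks of $X_j$ use $e$. As
$p(X_j)\ge p(S_j)$, both cases give $p_e(X_j)\ge p_e(S_j)$. Now sum over
$j=0,\dots,q$.

\emph{Suppose that $e$ lies to the left of $e_M$.} The listed tasks that use $e$
form a prefix of the list. If this prefix lies within $B_0$, then $X$ contains all
of it and we are done. Otherwise it ends in a block $B_k$ with $k\ge1$. Then all
tasks of $B_0,\dots,B_{k-1}$ use $e$, and no task after $B_k$ does. Moreover,
$B_0$ is not the whole list, so $p(X_0)\ge p(S_0)+v$. By~\eqref{eq:blocks},
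\[
p_e(X\setminus H)~\ge~\sum_{j<k}p(X_j)~\ge~v+\sum_{j<k}p(S_j)
~\ge~\sum_{j\le k}p(S_j)~\ge~p_e(S\setminus H).
\]
This completes the proof.\qed
\end{proof}

We now define a procedure $\Cover(E',d)$. Given a subpath $E'$ with demands $d$,
it covers them using tasks that lie inside $E'$, or it fails. If $E'$ is empty, it
returns $\emptyset$. Otherwise, let $e_M$ be a middle edge of $E'$, and let $E_L$
and $E_R$ be the subpaths on either side of $e_M$. Let $C_\ell$ be the set of tasks
of group $\ell$ that lie inside $E'$ and use $e_M$. The procedure tries every union
\[
X=X^1\cup\dots\cup X^L\qquad\text{with } X^\ell\in\F(C_\ell)\text{ for all }\ell
\text{ and } p(X)\ge d_{e_M}.
\]
For each $X$, it calls itself on $E_L$ and on $E_R$ with the demands
$d_e-p_e(X)$. If both calls succeed, their outputs together with $X$ form a cover
of $d$. The procedure returns the cheapest cover found, and fails if it finds none.

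Let $\alpha:=(1+\epsilon)(1+3\epsilon)$. We claim that if a set $O$ of tasks inside
$E'$ covers $d$, then $\Cover(E',d)$ returns a cover of cost at most
$\alpha\,c(O)$. We use induction on $|E'|$, the empty path being trivial. Split $O$
into the tasks $S$ that use $e_M$, the tasks $O_L$ inside $E_L$, and the tasks $O_R$
inside $E_R$. For each $\ell$, apply Lemma~\ref{lem:blocks} to $S\cap C_\ell$ to
obtain $X^\ell\in\F(C_\ell)$. The densities in $C_\ell$ agree up to a factor
$1+\epsilon$, so $c(X^\ell)\le\alpha\,c(S\cap C_\ell)$. The union $X$ of these sets
therefore dominates $S$ and costs at most $\alpha\,c(S)$. By domination,
$p(X)\ge d_{e_M}$, so $X$ is tried, and $O_L$ and $O_R$ are feasible for its two
recursive calls. By induction, the resulting cover costs at most
\[
\alpha\,c(S)+\alpha\,c(O_L)+\alpha\,c(O_R)=\alpha\,c(O).
\]

We call $\Cover$ on the whole path with the demands left after preprocessing.
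Including the tasks selected in advance, we pay at most
$(\alpha+\epsilon)\,c(\OPT)\le(1+7\epsilon)\,c(\OPT)$. Each call makes
$n^{O(q^2L)}$ recursive calls, and the depth of the recursion is $O(\log n)$.
Rescaling $\epsilon$ gives the main theorem of~\cite{HMW}.

\begin{theorem}
\label{thm:qptas}
For every $\epsilon\in(0,1/2]$, a $(1+\epsilon)$-approximate solution to UFP-cover
can be computed in time
$n^{O(\epsilon^{-3}\log n\,\log(n\Delta/\epsilon))}$ times a polynomial in the
input length. In particular, UFP-cover has a QPTAS whenever the task sizes lie in
a quasi-polynomial range.
\end{theorem}

The scheduling application follows from the geometric rounding of Bansal and
Pruhs~\cite{BP}, with the shifted grid introduced for this purpose in~\cite{HMW}.
Appendix~\ref{apx:gsp} spells out a deterministic form of their reduction.

\begin{theorem}
\label{thm:gsp}
For every $\epsilon>0$, GSP with uniform release dates and processing times in a
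quasi-polynomial range can be approximated within a factor $\eu+\epsilon$ in
quasi-polynomial time.
\end{theorem}

\appendix

\section{Omitted proof from Section~\ref{sec:qptas}}
\label{apx:gsp}

\noindent\textbf{Theorem~\ref{thm:gsp}.}\, For every $\epsilon>0$, GSP with uniform
release dates and processing times in a quasi-polynomial range can be approximated
within a factor $\eu+\epsilon$ in quasi-polynomial time.

\begin{proof}
As usual, the processing times $p_j$ are positive integers, and each $f_j$ can be
evaluated in polynomial time and takes values in
$\mathbb{Z}_{\ge0}\cup\{\infty\}$. We assume that the optimum is finite. Let
$P:=\sum_jp_j$. For an integer $q\ge2$, put $\beta:=1+1/q$ and $\gamma:=\beta^q$,
so that $2\le\gamma<\eu$.

We build one instance of UFP-cover for each $a\in\{0,\dots,q-1\}$. Let $f_j^a(t)$
be $f_j(t)$ rounded up to the next number $\beta^a\gamma^k$ with $k\in\mathbb{Z}$,
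leaving $0$ and $\infty$ unchanged. The path has edges $1,\dots,P$, and edge $t$ has
demand $P-t+1$. For each job $j$ and each finite value of $f_j^a$, the edges on
which this value is attained form a subpath. We turn this subpath into a task of
size $p_j$ whose cost is that value. There are polynomially many tasks, and binary
search finds their endpoints. Merging edges as in Section~\ref{sec:qptas} gives an
instance of polynomial size without listing all $P$ edges.

\emph{Every cover yields a schedule of no greater cost.} The tasks of one job are
edge-disjoint, so the demand $P$ of edge $1$ forces the cover to contain a task of
every job. Let $D_j$ be the last edge used by a selected task of job $j$. For
$t<P$, the demand of edge $t+1$ shows that the jobs with $D_j>t$ have total size at
least $P-t$. Hence, for every $t\le P$, the jobs with $D_j\le t$ have total size at
most $t$. Scheduling in non-decreasing order of $D_j$ thus gives $C_j\le D_j$, at a
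cost of at most $\sum_jf_j^a(D_j)$. This is at most the cost of the cover.

\emph{For some $a$ there is a cheap cover.} Take an optimal schedule. We may assume
that it has neither preemption nor idle time, since running the jobs back to back
in order of completion delays none of them. For each job $j$, select all its tasks
that use one of the edges $1,\dots,C_j$. The jobs with $C_j\ge t$ have total size at
least $P-t+1$, so this is a cover. Summing a geometric series, the tasks selected
for $j$ cost at most $f_j^a(C_j)\,\gamma/(\gamma-1)$.

If $f_j(C_j)=0$, this bound is $0$. Otherwise, let $g<\beta f_j(C_j)$ be the
smallest integer power of $\beta$ that is at least $f_j(C_j)$. As $a$ varies,
$f_j^a(C_j)$ takes each of the values $g,g\beta,\dots,g\beta^{q-1}$ once. Their
mean is $g(\gamma-1)$, because $q(\beta-1)=1$. On average over $a$, the tasks
selected for $j$ therefore cost at most $g\gamma\le\beta\,\eu\,f_j(C_j)$. So one of
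the $q$ instances has a cover costing at most $\beta\,\eu$ times the optimal
schedule.

We apply Theorem~\ref{thm:qptas} with accuracy $1/q$ to all $q$ instances and return
the best resulting schedule. Its cost is at most $(1+1/q)^2\,\eu$ times the optimum,
and this factor is at most $\eu+\epsilon$ for a suitable $q=O(1+1/\epsilon)$.\qed
\end{proof}

\end{document}
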